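\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{fullpage}
\usepackage{enumerate}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\ovl}[1]{{\overline{#1}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Sp}{Sp}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exmp}[equation]{Example}

\title[Complete reducibility and circumradii]
{Complete reducibility and circumradii of convex subcomplexes of spherical buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

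\begin{document}

\begin{abstract}
Let $\Sigma$ be a convex subcomplex of a thick spherical building of classical type. We prove that $\Sigma$ is either completely reducible or contained in the ball of radius $\pi/2$ about one of its points. We obtain the same conclusion in types $E_6$, $E_7$ and $E_8$ when $\Sigma$ contains a chamber. This answers a question of Kleiner and Leeb for these subcomplexes, and strengthens Tits' Centre Conjecture for them.

As a consequence, complete reducibility of such a subcomplex is detected by geometric invariant theory, whether or not it is the fixed point set of a group.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $G$ be a connected semisimple algebraic group over an algebraically closed field, and let $\Delta_G$ be its spherical building. The parabolic subgroups containing a given subgroup $K$ form a convex subcomplex of $\Delta_G$. Serre calls a convex subcomplex \emph{completely reducible} if each of its points has an opposite in it, and $K$ is $G$-completely reducible when its subcomplex has this property \cite{serre}. If $K$ is generated by a tuple $\mathbf x\in G^n$, then this happens precisely when the orbit $G\cdot\mathbf x$ is closed \cite{rich}, \cite{BMR}. Bate, Martin, R\"ohrle and Tange extended this criterion to orbits of reductive subgroups of $G$, and combined it with Kempf's theory \cite{kempf} to produce canonical destabilizing parabolic subgroups \cite{BMRT}, \cite{GIT}.

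A general convex subcomplex $\Sigma$ comes with no subgroup and no tuple (cf.\ Example \ref{ex:nogroup}), and one wants to know how much of this theory survives. Tits' Centre Conjecture says that if $\Sigma$ is not completely reducible, then its stabilizer fixes a point of $\Sigma$. For thick buildings this was proved by M\"uhlherr and Tits \cite{MT}, Leeb and Ramos-Cuevas \cite{LRC}, and Ramos-Cuevas \cite{RC}; see also \cite{MW}. Invariant theory predicts more than a fixed point, however: it predicts a point within distance $\pi/2$ of the whole of $\Sigma$. Kleiner and Leeb asked whether a convex subset of a spherical building which is not itself a building always has circumradius at most $\pi/2$ \cite[Question 1.5]{KL}. This is easy in dimension at most one. Ramos-Cuevas, building on the invariant-theoretic approach of \cite{BMRstrong}, gave a positive answer for convex subcomplexes in type $A_n$, for those containing a chamber in type $D_n$, and for many fixed point sets of isometries \cite{RCfix}. To our knowledge these are the strongest earlier results for subcomplexes. In this paper we prove the following.

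\begin{thm}
\label{thm:main}
Let $\Delta$ be a thick spherical building and let $\Sigma$ be a non-empty convex subcomplex of $\Delta$. Suppose that one of the following holds:
\begin{enumerate}[{\rm (a)}]
\item $\Delta$ has no irreducible factor of type $E_6$, $E_7$, $E_8$ or $F_4$;
\item $\Sigma$ contains a chamber, and $\Delta$ has no irreducible factor of type $F_4$.
\end{enumerate}
Then either $\Sigma$ is completely reducible, or some point of $\Sigma$ is at distance at most $\pi/2$ from every point of $\Sigma$.
\end{thm}

A complete finite-dimensional CAT(1) space of radius at most $\pi/2$ has a point fixed by all its isometries \cite[Prop.\ 1.4]{BL1}. So in the second case of Theorem \ref{thm:main} the full isometry group of $\Sigma$ has a fixed point; the isometries need not preserve the simplicial structure or extend to $\Delta$. In particular, we recover the theorem of M\"uhlherr and Tits, which our proof does not use.

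Theorem \ref{thm:main} also restores the link with orbits. Let $Y(G)$ be the set of cocharacters of $G$, and let $P_\lambda$ be the parabolic subgroup attached to $\lambda\in Y(G)$. Write $Y_\Sigma$ for the set of non-zero $\lambda$ such that $P_\lambda$ is a simplex of $\Sigma$, and write $\ip{\ ,\ }$ for the pairing on $Y(G)$ given by a rational Weyl-invariant inner product (see Section \ref{sub:vector}).

\begin{cor}
\label{cor:git}
Let $\Sigma\subseteq\Delta_G$ satisfy the hypotheses of Theorem \ref{thm:main}. Then the following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $\Sigma$ is completely reducible;
\item whenever $x$ is a point of an affine $G$-variety and $\lim_{a\to0}\lambda(a)\cdot x$ exists for all $\lambda\in Y_\Sigma$, all these limits lie in $G\cdot x$;
\item there exist $\lambda_1,\ldots,\lambda_m\in Y_\Sigma$, with $P_{\lambda_1}$ a simplex of maximal dimension in $\Sigma$, such that $\sum_i\ip{\lambda_i,\mu}\le0$ for all $\mu\in Y(G)$.
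\end{enumerate}
\end{cor}

The inequality in (iii) is Mumford's condition for the weighted tuple $(P_{\lambda_1},\ldots,P_{\lambda_m})$ to be a semistable point of a product of flag varieties.

Our results do not cover type $F_4$, or subcomplexes without a chamber in types $E_6$, $E_7$ and $E_8$. We make no claim about convex subsets which are not subcomplexes; in particular, we do not settle the strong Centre Conjecture of \cite{BMRstrong}.

In Section \ref{sec:order} we introduce a partial order on the cone over $\Sigma$, and show that it is enough to prove that no vertex is maximal (Theorem \ref{thm:criterion}). This step is valid in every type. In Section \ref{sec:polar} we verify the criterion for polar spaces, by means of two dimension estimates of Harder--Narasimhan type (Propositions \ref{prop:nonsplit} and \ref{prop:split}). Section \ref{sec:laced} gives a uniform argument for subcomplexes containing a chamber in simply laced buildings. We deduce Theorem \ref{thm:main} and Corollary \ref{cor:git} in Section \ref{sec:proofs}, and end with some examples.

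\section{Notation and preliminaries}
\label{sec:prelims}

\subsection{Spherical and vector buildings}
\label{sub:vector}

Our references for buildings are \cite{AB} and \cite{tits}. We identify a spherical building $\Delta$, not necessarily thick, with its geometric realization, in which apartments are unit spheres. The Euclidean cone $V$ over $\Delta$ is a complete CAT(0) space with apex $0$; we denote its metric by $\operatorname{dist}$. The apartments of $V$ are Euclidean vector spaces. A \emph{cell} is the cone over a closed simplex, and a \emph{vertex} of $V$ is a non-zero point of a one-dimensional cell.

Any two cells lie in an apartment. So for $x,y\in V$ we can form $x+y$ and $\ip{x,y}$, and these do not depend on the apartment used. We put $|x|^2=\ip{x,x}$. When $\Delta=\Delta_G$, each cocharacter of $G$ determines a point of $V$; see \cite[\S2]{BMRstrong}.

For fixed $x$, the function $\ip{x,\cdot\,}$ is linear and $|x|$-Lipschitz on each cell, and hence is $|x|$-Lipschitz on $V$. We also have
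\begin{equation}
\label{eq:super}
\ip{x+x',y}\ge\ip{x,y}+\ip{x',y}\qquad(x,x',y\in V).
\end{equation}
Indeed, the CAT(0) inequality for $m=\frac12(x+x')$ reads
\[
\operatorname{dist}(m,y)^2\le\tfrac12\operatorname{dist}(x,y)^2+\tfrac12\operatorname{dist}(x',y)^2-\tfrac14\operatorname{dist}(x,x')^2 .
\]
It is an equality when $y=0$, and subtracting this equality gives \eqref{eq:super}.

\subsection{Convex subcomplexes}

A subcomplex of $\Delta$ is \emph{convex} if it contains the geodesic between any two of its points which are not opposite. Throughout, $\Sigma$ denotes a convex subcomplex and $C\subseteq V$ the cone over it. Thus $C$ is closed in $V$ and closed under addition. We regard the empty subcomplex as completely reducible.

The link $\Sigma_v$ of a vertex $v$ of $\Sigma$ is a convex subcomplex of the building $\Delta_v$. We use the following standard facts; see \cite[\S2]{serre} and \cite[\S1, Lem.\ 4.2, Prop.\ 4.5]{RC}.

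\begin{lem}
\label{lem:cr}
\begin{enumerate}[{\rm (i)}]
\item $\Sigma$ is completely reducible if and only if each vertex of $\Sigma$ has an opposite in $\Sigma$, if and only if $\Sigma$ contains a unit sphere of dimension $\dim\Sigma$.
\item If a vertex $v$ has an opposite in $\Sigma$ and $\Sigma_v$ is completely reducible, then $\Sigma$ is completely reducible.
\item If $\Delta=\Delta_1*\Delta_2$, then $\Sigma=\Sigma_1*\Sigma_2$ for convex subcomplexes $\Sigma_i\subseteq\Delta_i$, and $\Sigma$ is completely reducible if and only if both $\Sigma_i$ are.
\item If $\dim\Sigma\le1$ and $\Sigma$ is not completely reducible, then $\Sigma$ is a tree of diameter at most $\pi$.
\end{enumerate}
\end{lem}

\begin{lem}
\label{lem:basic}
\begin{enumerate}[{\rm (i)}]
\item Given $x_1,\ldots,x_m\in C$ and $a_1,\ldots,a_m\ge0$, there exists $z\in C$ such that $\ip{z,y}\ge\sum_ia_i\ip{x_i,y}$ for all $y\in V$.
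\item Let $\sigma$ be a cell of maximal dimension in $C$ and let $x\in C$. The linear form on the span of $\sigma$ which agrees with $\ip{x,\cdot\,}$ on $\sigma$ has norm $|x|$.
\end{enumerate}
\end{lem}

\begin{proof}
(i). Add the points $a_ix_i$ one at a time and apply \eqref{eq:super}.

(ii). Choose an apartment $A$ containing $x$ and $\sigma$. The convex cone $A\cap C$ contains $\sigma$ and has the same dimension, so $x$ lies in the span of $\sigma$ in $A$.
\end{proof}

\subsection{Poles}

\begin{defn}
A \emph{pole} of $\Sigma$ is a point $z\in C\setminus\{0\}$ such that $\ip{z,y}\ge0$ for all $y\in C$.
\end{defn}

The second alternative in Theorem \ref{thm:main} says that $\Sigma$ has a pole. By linearity on cells, it suffices to check the inequality when $y$ is a vertex. In the setting of Lemma \ref{lem:cr}(iii), a pole of $\Sigma_1$ is a pole of $\Sigma$.

We call $f\colon C\to\RR$ \emph{concave} if $f(ax)=af(x)$ and $f(x+y)\ge f(x)+f(y)$ for all $x,y\in C$ and $a\ge0$. The next lemma is a form of Kempf's argument; cf.\ \cite{kempf}, \cite{BMRstrong} and \cite[\S2]{RCfix}.

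\begin{lem}
\label{lem:concave}
If there is a concave Lipschitz function $f\colon C\to\RR_{\ge0}$ which is not identically zero, then $\Sigma$ has a pole.
\end{lem}

\begin{proof}
The function $q(x)=\frac12|x|^2-f(x)$ is continuous, bounded below and uniformly convex on the complete space $C$, so it attains its minimum at some $z$. It takes negative values, so $z\ne0$. For $y\in C$ and $t>0$ we have
\[
0\le q(z+ty)-q(z)\le t\bigl(\ip{z,y}-f(y)\bigr)+\tfrac12t^2|y|^2 .
\]
Hence $\ip{z,y}\ge f(y)\ge0$.
\end{proof}

\subsection{Buildings of type $A$}

The following is \cite[Thm.\ 1]{RCfix}. We need it for links in polar spaces, and include a short proof. The function we use is closely related to the weight filtrations of \cite{HKKP}.

\begin{prop}
\label{prop:typeA}
If $\Delta$ has type $A_n$ and $\Sigma$ is not completely reducible, then $\Sigma$ has a pole.
\end{prop}

\begin{proof}
Regard $\Delta$ as the flag complex of a projective space $E$. The vertices of $\Sigma$, together with $0$ and $E$, form a modular lattice $\cL$ of finite length which is not complemented. For $U\in\cL$, let $\rad U$ be the least element of $\cL$ below $U$ such that the interval $[\rad U,U]$ is complemented. An interval is complemented if and only if its top is a sum of atoms, and this property passes to subintervals. It follows that $\rad$ preserves inclusions and sums. Moreover, $\rad E\neq0$.

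A point $x\in C$ is a decreasing filtration $(x_t)_{t\in\RR}$ of $E$ by members of $\cL$, taken up to a shift of $t$, and $(x+y)_t=\sum_sx_s\cap y_{t-s}$. Put
\[
f(x)=\max\{a\mid\rad x_t\subseteq x_{t+a}\text{ for all }t\}.
\]
Then $0\le f(x)<\infty$, and $f$ is positive on the radical filtration of $E$. On the cell of a flag $0=U_0\subset\cdots\subset U_k=E$, with weights $t_1\ge\cdots\ge t_k$, it equals $\min\{t_j-t_i\mid\rad U_i\not\subseteq U_{j-1}\}$; so $f$ is Lipschitz. Finally,
\[
\rad\,(x+y)_t\subseteq\sum_sx_{s+f(x)}\cap y_{t-s+f(y)}=(x+y)_{t+f(x)+f(y)},
\]
so $f$ is concave. Now apply Lemma \ref{lem:concave}.
\end{proof}

\section{The dominance order}
\label{sec:order}

In this section $\Delta$ is arbitrary and $\Sigma$ is non-empty.

\begin{defn}
For $x,z\in C$, we write $x\preceq z$ if $\ip{x,y}\le\ip{z,y}$ for all $y\in C$.
\end{defn}

Taking $y=x$, we see that
\begin{equation}
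\label{eq:order}
x\preceq z\quad\Longrightarrow\quad\operatorname{dist}(x,z)^2\le|z|^2-|x|^2 .
\end{equation}
Hence $\preceq$ is a partial order, and $\Sigma$ has a pole if and only if $0$ is not maximal. Our next result moves this question from the apex to the vertices, where we can use the links.

\begin{thm}
\label{thm:criterion}
If no vertex of $C$ is maximal for $\preceq$, then $\Sigma$ has a pole.
\end{thm}

\begin{proof}
First, no non-zero $x\in C$ is maximal. To see this, write $x=\sum_ia_iv_i$, where the $v_i$ are vertices of a cell of $C$ and $a_i>0$. Choose $w\succeq v_1$ with $w\ne v_1$. Lemma \ref{lem:basic}(i) gives $z\in C$ with
\[
\ip{z,y}\ge a_1\ip{w,y}+\sum_{i>1}a_i\ip{v_i,y}\ge\ip{x,y}\qquad(y\in C).
\]
The second inequality is strict for some $y$, so $z\succeq x$ and $z\ne x$.

Put $s(x)=\sup\{|z|^2\mid z\succeq x\}$ and fix $x_1\in C\setminus\{0\}$. Suppose $s(x_1)$ is finite. Choose inductively $x_{k+1}\succeq x_k$ with $|x_{k+1}|^2\ge s(x_k)-1/k$. By \eqref{eq:order} this is a Cauchy sequence, and its limit $x$ is non-zero and satisfies $x\succeq x_k$ for all $k$. If $z\succeq x$, then $|z|^2\le s(x_k)\le|x|^2+1/k$ for all $k$, so $z=x$ by \eqref{eq:order}. This contradicts the first paragraph.

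Hence there exist $z_k\succeq x_1$ with $|z_k|\to\infty$. The functions $f_k=\ip{z_k,\cdot\,}/|z_k|$ on $C$ are concave and $1$-Lipschitz, and $f_k\ge\ip{x_1,\cdot\,}/|z_k|$. Fix a cell $\sigma$ of maximal dimension in $C$. By Lemma \ref{lem:basic}(ii), we may pass to a subsequence so that the $f_k$ converge on $\sigma$ to a linear form of norm $1$. Then $\liminf_kf_k$ satisfies the hypotheses of Lemma \ref{lem:concave}.
\end{proof}

\begin{lem}
\label{lem:link}
If the link $\Sigma_v$ of a vertex $v$ has a pole, then $v$ is not maximal.
\end{lem}

\begin{proof}
View the pole as a vector $\zeta$ at $v$, orthogonal to $v$. For small $\epsilon>0$, the point $z=v+\epsilon\zeta$ lies in a cell of $C$ containing $v$. Let $y\in C$, and work in an apartment containing this cell and $y$. The component $y'$ of $y$ orthogonal to $v$ is either zero or points along the geodesic in $\Sigma$ from $v$ towards $y$. So $y'$ lies in the cone over $\Sigma_v$, and $\ip{z,y}-\ip{v,y}=\epsilon\ip{\zeta,y'}\ge0$.
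\end{proof}

\section{Polar spaces}
\label{sec:polar}

Throughout this section, $\Delta$ is the flag complex of a polar space of rank $n\ge1$ in the sense of \cite[Ch.\ 7]{tits}. This is a building of type $B_n$, possibly not thick. We prove the following.

\begin{thm}
\label{thm:polar}
If $\Sigma$ is not completely reducible, then $\Sigma$ has a pole.
\end{thm}

\subsection{Subspaces}

By a \emph{subspace} we mean a singular subspace. We use vector space dimension, so that points have dimension $1$ and the empty subspace, written $0$, has dimension $0$. The subspaces of a given subspace form a modular lattice, with the usual dimension formula. We write $X^\perp$ for the set of points collinear with, or equal to, each point of $X$. If $U$ is a subspace, then so is $U\cap X^\perp$. Perpendicular subspaces $U$ and $X$ span a subspace $U+X$, and $(U+X)^\perp=U^\perp\cap X^\perp$. Put
\[
\rk(U,X)=\dim U-\dim(U\cap X^\perp).
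\]

The subspaces in an apartment correspond to the sets $I\subseteq\{\pm1,\ldots,\pm n\}$ with $I\cap-I=\varnothing$. If $U$ corresponds to $I$, then we put $[U]=\sum_{i\in I}e_i\in V$, where $e_1,\ldots,e_n$ is the standard orthonormal basis and $e_{-i}=-e_i$. If $X$ corresponds to $J$, then $\rk(U,X)=|I\cap-J|$. Thus $\rk(U,X)=\rk(X,U)$, and
\begin{equation}
\label{eq:ip}
\ip{U,X}:=\ip{[U],[X]}=\dim(U\cap X)-\rk(U,X).
\end{equation}

Let $\cL$ consist of $0$ and the vertices of $\Sigma$. For $U,X\in\cL$, the smallest cell containing $3[U]+[X]$ belongs to the flag
\[
U\cap X\subseteq U\cap X^\perp\subseteq U\subseteq U+(X\cap U^\perp).
\]
Hence $\cL$ contains $U\cap X$ and $U\cap X^\perp$, and it contains $U+X$ if $U\perp X$. From now on, \emph{all subspaces we choose or construct belong to $\cL$}.

\subsection{Light subspaces}

We use the following variant of the Harder--Narasimhan polygon twice. Let $\cX\subseteq\cL$ have a least element, and let $r,d\colon\cX\to\{0,\ldots,n\}$ be order-preserving functions which vanish on that element. For real $c\ge0$, call $X\in\cX$ \emph{$c$-light} if
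\[
r(X)-r(X')\le c\,\bigl(d(X)-d(X')\bigr)\quad\text{for all }X'\in\cX\text{ with }X'\subseteq X.
\]
The set of $c$-light elements grows with $c$. It is a right-continuous step function of $c$, with jumps only at fractions whose numerator and denominator are at most $n$. So the least values of $c$ chosen below exist, and all our integrals are finite sums.

\begin{lem}
\label{lem:HN}
Let $X\in\cX$, and let $d_c(X)$ be the largest value of $d$ on a $c$-light element contained in $X$. Then for every $M\ge0$,
\[
Md(X)-r(X)\le\int_0^Md_c(X)\,dc .
\]
\end{lem}

\begin{proof}
Let $g(c)$ be the maximum of $c\,d(X')-r(X')$ over all $X'\in\cX$ with $X'\subseteq X$. Then $g$ is continuous and piecewise linear, $g(0)=0$, and $g(M)\ge Md(X)-r(X)$. Any $X'$ attaining the maximum is $c$-light, so $g'(c)=d(X')\le d_c(X)$ wherever $g$ is differentiable.
\end{proof}

\subsection{Vertices with completely reducible link}

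Until the end of Section \ref{sub:split}, we fix a vertex $S$ of $\Sigma$ whose link is completely reducible. Put $\cY=\{B\in\cL\mid B\supseteq S\}$. The hypothesis on the link gives the following.
\begin{enumerate}[(C1)]
\item Every $A\subseteq S$ has a complement in $S$. Hence $A$ has a complement in any $A'$ with $A\subseteq A'\subseteq S$.
\item For every $B\in\cY$ there exists $B^-\in\cY$ with $\dim B^-=\dim B$ and $B\cap(B^-)^\perp=S$. Hence, for $B_1\subseteq B$ in $\cY$, the subspace $B_2=B\cap(B_1^-)^\perp$ satisfies $B_1\cap B_2=S$ and $B_1+B_2=B$.
\end{enumerate}
A \emph{lift} of $B\in\cY$ is a subspace $X\subseteq B$ such that $X+S=B$.

\begin{lem}
\label{lem:phi}
Among the subspaces $X\cap S$, where $X$ is a lift of $B$, there is a least one, which we denote by $\phi(B)$. If $B_1\subseteq B$, then $\phi(B_1)\subseteq\phi(B)$.
\end{lem}

\begin{proof}
Let $X$ and $X'$ be lifts, and put $A=X\cap S$ and $A'=X'\cap S$. Let $T$ be a complement to $A+A'$ in $S$ and put $X''=X\cap(X'+T)$. Then $X''\cap S=A\cap(A'+T)=A\cap A'$. The codimension of $X'+T$ in $B$ equals that of $A'+T$ in $S$, which is $\dim A-\dim(A\cap A')$. Therefore
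\[
\dim X''-\dim(X''\cap S)\ge\dim X-\dim A=\dim B-\dim S,
\]
so $X''$ is a lift. This gives the first assertion. For the second, note that $X\cap B_1$ is a lift of $B_1$, by the modular law.
\end{proof}

For $U\in\cL$, put
\[
U^\circ=S\cap U^\perp\qquad\text{and}\qquad\ovl U=S+(U\cap S^\perp)\in\cY .
\]
We call $U$ \emph{reduced} if there is no $U'\subsetneq U$ with $U'^\circ=U^\circ$. Clearly, every $U$ contains a reduced $U'$ with $U'^\circ=U^\circ$.

\begin{lem}
\label{lem:psi}
Let $U\in\cL$ and $B\in\cY$.
\begin{enumerate}[{\rm (i)}]
\item If $U^\circ\subseteq A\subseteq S$, then $(U\cap A^\perp)^\circ=A$.
\item If $B\perp\ovl U$, then $\phi(B)\subseteq U^\circ$.
\item If $U$ is reduced and $\phi(B)\subseteq U^\circ$, then $B\perp\ovl U$.
\end{enumerate}
\end{lem}

\begin{proof}
(i). Put $U'=U\cap A^\perp$. Then $A\subseteq U'^\circ$ and $U'\cap S^\perp=U\cap S^\perp$. So
\[
\dim S-\dim U'^\circ=\rk(U',S)=\rk(U,S)-\rk(U,A)=\dim S-\dim A .
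\]

(ii). We have $U\cap B^\perp=U\cap S^\perp$, so $\rk(B,U)=\rk(S,U)$. Thus $X=B\cap U^\perp$ has the same codimension in $B$ as $X\cap S=U^\circ$ has in $S$. Hence $X$ is a lift of $B$.

(iii). Suppose that $B_1=B\cap\ovl U^\perp$ is not equal to $B$. Replacing $B$ by the subspace $B_2$ of (C2), we may assume that $B\ne S$ and $B\cap\ovl U^\perp=S$; the hypothesis persists, by Lemma \ref{lem:phi}. Choose a lift $X$ of $B$ with $X\cap S\subseteq U^\circ$, and put $U_0=U\cap S^\perp$. Since $X\perp S$, we have
\[
X\cap S\subseteq X\cap U^\perp\subseteq X\cap U_0^\perp=X\cap\ovl U^\perp=X\cap S .
\]
Hence $\rk(U,X)=\rk(U_0,X)=\dim B-\dim S>0$. So $U'=U\cap X^\perp$ is a proper subspace of $U$ and $U'+U_0=U$. As $U_0\perp S$, it follows that $U'^\circ=U^\circ$, a contradiction.
\end{proof}

We now distinguish two cases, according to whether $\phi$ vanishes identically.

\subsection{The non-split case}

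\begin{prop}
\label{prop:nonsplit}
If $\phi(B)\ne0$ for some $B\in\cY$, then $[S]$ is not maximal.
\end{prop}

\begin{proof}
Put $R=\sum_{B\in\cY}\phi(B)$, so that $0\ne R\subseteq S$, and put $M=\dim S$. We define lightness using $\cX=\cY$ and
\[
r(B)=\dim\phi(B),\qquad d(B)=\dim B-\dim S .
\]
Every member of $\cY$ is $M$-light. Let $\cM_c$ be the set of members of $\cY$ perpendicular to all $c$-light elements, and let $\cN_c$ be the set of members of $\cY$ perpendicular to all members of $\cM_c$. The members of $\cM_c\cap\cN_c$ are pairwise perpendicular, and include $S$. Let $Z_c\in\cY$ be their sum. We claim that
\begin{equation}
\label{eq:dominate}
\ip{R,U}+\int_0^M\ip{Z_c,U}\,dc\ \ge\ M\ip{S,U}\qquad\text{for all }U\in\cL .
\end{equation}
For $U=S$ the difference between the two sides is $\dim R>0$. So the proposition follows from \eqref{eq:dominate} on dividing by $M$ and applying Lemma \ref{lem:basic}(i).

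Fix $U\in\cL$ and put $B=\ovl U$. Let $m_c$ be the largest value of $d$ on a member of $\cM_c$ contained in $B$. We prove three inequalities.

First, $U\cap S^\perp$ is a lift of $B$, so $\phi(B)\subseteq U\cap R$. By Lemma \ref{lem:HN},
\begin{equation}
\label{eq:one}
\dim(U\cap R)\ge r(B)\ge\int_0^M\bigl(d(B)-d_c(B)\bigr)\,dc .
\end{equation}

Next we show that
\begin{equation}
\label{eq:two}
\rk(R,U)\le\int_0^Mm_c\,dc .
\end{equation}
We construct reduced subspaces $U\supseteq U_0\supseteq U_1\supseteq\cdots$, starting with $U_0^\circ=U^\circ$. Write $B_i=\ovl{U_i}$, so that $B\supseteq B_0\supseteq B_1\supseteq\cdots$. If $R\subseteq U_i^\circ$, we stop. Otherwise some member of $\cY$ is not perpendicular to $B_i$, by Lemma \ref{lem:psi}(ii), so $B_i\notin\cM_M$. Let $c_i\le M$ be least such that $B_i\notin\cM_{c_i}$, and choose a $c_i$-light $B'$ which is not perpendicular to $B_i$. By Lemma \ref{lem:psi}(i), there is a reduced $U_{i+1}\subseteq U_i$ with $U_{i+1}^\circ=U_i^\circ+\phi(B')$. Then $B_{i+1}\perp B'$, by Lemma \ref{lem:psi}(iii), so
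\[
d(B_i)-d(B_{i+1})\ge\rk(B_i,B')>0 .
\]
In particular, the process stops, say at $U_k$. By Lemmas \ref{lem:phi} and \ref{lem:psi}(ii), $\phi(B'\cap B_i^\perp)$ is contained in $\phi(B')\cap U_i^\circ$. Since $B'$ is $c_i$-light, we obtain
\[
\dim U_{i+1}^\circ-\dim U_i^\circ\le r(B')-r(B'\cap B_i^\perp)\le c_i\rk(B',B_i)\le c_i\bigl(d(B_i)-d(B_{i+1})\bigr).
\]
Now $\rk(R,U)=\dim(R+U^\circ)-\dim U^\circ\le\dim U_k^\circ-\dim U_0^\circ$. Summing over $i$ gives
\[
\rk(R,U)\le\int_0^M\sum_{i\,:\,c_i>c}\bigl(d(B_i)-d(B_{i+1})\bigr)\,dc .
\]
If $j$ is the first index with $c_j>c$, then $B_j\in\cM_c$, and the integrand is at most $d(B_j)\le m_c$. If there is no such index, the integrand is zero. This proves \eqref{eq:two}.

Finally, we show that
\begin{equation}
\label{eq:three}
d_c(B)+m_c-d(B)\le\ip{Z_c,U}-\ip{S,U}.
\end{equation}
Choose a $c$-light $B'\subseteq B$ with $d(B')=d_c(B)$, and $B''\subseteq B$ in $\cM_c$ with $d(B'')=m_c$. Then $B'\in\cN_c$. So $B'\cap B''$ belongs to $\cM_c\cap\cN_c$ and is contained in $Z_c$. Also, both $B'$ and $B''$ are perpendicular to $Z_c$. Hence
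\[
d_c(B)+m_c=d(B'\cap B'')+d(B'+B'')\le d(B\cap Z_c)+d(B)-\rk(B,Z_c).
\]
Take an apartment containing $U$ and the flag $S\subseteq Z_c$. Let $I$ be the index set of $U$, and let $J$ be the set of indices occurring in $Z_c$ but not in $S$. Then $d(B\cap Z_c)=|J\cap I|$ and $\rk(B,Z_c)=|J\cap-I|$, and the difference of these numbers is $\ip{Z_c,U}-\ip{S,U}$. This proves \eqref{eq:three}.

By \eqref{eq:ip}, the three inequalities give
\[
\ip{R,U}\ge\int_0^M\bigl(d(B)-d_c(B)-m_c\bigr)\,dc\ge\int_0^M\bigl(\ip{S,U}-\ip{Z_c,U}\bigr)\,dc,
\]
which is \eqref{eq:dominate}.
\end{proof}

\subsection{The split case}
\label{sub:split}

In this subsection we assume that $\phi(B)=0$ for all $B\in\cY$. We now define lightness using
\[
\cX=\{U\in\cL\mid U\cap S^\perp\subseteq S\},\qquad r(U)=\dim(U\cap S),\qquad d(U)=\dim S-\dim U^\circ .
\]
A subspace of a member of $\cX$ belongs to $\cX$, and $\dim U=r(U)+d(U)$ for $U\in\cX$. If $U\in\cL$ is reduced, then $\ovl U$ is perpendicular to every member of $\cY$, by Lemma \ref{lem:psi}(iii), so $\ovl U=S$ by (C2). Thus every reduced subspace belongs to $\cX$.

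\begin{lem}
\label{lem:exchange}
Let $U,X\in\cX$. There exists $U'\subseteq U$ such that
\[
U'^\circ=U^\circ+(X\cap S)\qquad\text{and}\qquad U'\cap S=U\cap X^\circ .
\]
If $X$ is $c$-light, then $d(U)-d(U')\le c\,\bigl(r(U)-r(U')\bigr)$.
\end{lem}

\begin{proof}
Put $A=U\cap S$ and $U_1=U\cap(X\cap S)^\perp$. Then $U_1\cap S=A$, and $U_1^\circ=U^\circ+(X\cap S)$ by Lemma \ref{lem:psi}(i). Let $T$ be a complement to $A+X^\circ$ in $S$. By Lemma \ref{lem:psi}(i), there exists $X_1\subseteq X$ with $X_1^\circ=X^\circ+T$. Then $A+X_1^\circ=S$ and $A\cap X_1^\circ=A\cap X^\circ$.

Put $U'=U_1\cap X_1^\perp$. Then $U'\cap S=A\cap X_1^\circ=U\cap X^\circ$, and this has codimension $d(X_1)$ in $A$. Since $X_1\cap S$ is perpendicular to $U_1$, the codimension of $U'$ in $U_1$ is
\[
\rk(X_1,U_1)\le\dim X_1-r(X_1)=d(X_1).
\]
Hence $U'+A=U_1$, and so $U'^\circ=U_1^\circ$. This proves the first assertion.

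It follows that
\[
d(U)-d(U')=\rk(X\cap S,U),\qquad r(U)-r(U')=\rk(U\cap S,X).
\]
Exchanging the roles of $U$ and $X$, we obtain $X'\subseteq X$ with $r(X)-r(X')=d(U)-d(U')$ and $d(X)-d(X')=r(U)-r(U')$. The second assertion is now the defining inequality for lightness of $X$.
\end{proof}

\begin{prop}
\label{prop:split}
Either $\Sigma$ has a pole or $S$ has an opposite in $\Sigma$.
\end{prop}

\begin{proof}
For $0\le c\le1$, let $S_c\subseteq S$ be the intersection of the subspaces $X^\circ$ with $X$ $c$-light. These subspaces decrease as $c$ increases. We claim that
\begin{equation}
\label{eq:pole}
\int_0^1\ip{S_c,U}\,dc\ge0\qquad\text{for all }U\in\cL .
\end{equation}
We have $\ip{S_c,U}=\dim(S_c\cap U)+\dim(S_c\cap U^\circ)-\dim S_c$. This does not increase if we replace $U$ by a reduced subspace with the same $U^\circ$. So we may assume that $U\in\cX$.

We construct $U=U_0\supsetneq U_1\supsetneq\cdots$ as follows. If $U_i\cap S\subseteq S_1$, we stop. Otherwise let $c_i\le1$ be least such that $U_i\cap S\not\subseteq S_{c_i}$, and choose a $c_i$-light $X$ with $U_i\cap S\not\subseteq X^\circ$. Lemma \ref{lem:exchange} gives $U_{i+1}\subseteq U_i$ with $r(U_{i+1})<r(U_i)$ and
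\[
d(U_i)-d(U_{i+1})\le c_i\bigl(r(U_i)-r(U_{i+1})\bigr).
\]
Let $W$ be the last term of the sequence. Then
\begin{equation}
\label{eq:four}
d(U)-d(W)\le\int_0^1\sum_{i\,:\,c_i>c}\bigl(r(U_i)-r(U_{i+1})\bigr)\,dc\le\int_0^1\dim(U\cap S_c)\,dc-r(W).
\end{equation}
For the second inequality, let $U_j$ be the first term with $c_j>c$, or $W$ if there is none. Then the sum is at most $r(U_j)-r(W)$, and $U_j\cap S\subseteq U\cap S_c$.

If $X\subseteq W$ is $c$-light, then $X^\circ\supseteq S_c+U^\circ$, so $d(X)\le d(U)-\rk(S_c,U)$. Hence Lemma \ref{lem:HN}, with $M=1$, gives
\begin{equation}
\label{eq:five}
d(W)-r(W)\le d(U)-\int_0^1\rk(S_c,U)\,dc .
\end{equation}
Adding \eqref{eq:four} and \eqref{eq:five}, we obtain \eqref{eq:pole}.

Suppose $S_0\ne0$. Then $S_c\ne0$ for small $c>0$, so \eqref{eq:pole} is strict for $U=S$, and Lemma \ref{lem:basic}(i) provides a pole.

Now suppose $S_0=0$. The $0$-light subspaces are those $X$ with $X\cap S^\perp=0$, or equivalently with $\dim X=\dim S-\dim X^\circ$. Choose one, $X$, of largest dimension. We show that $X^\circ=0$, which means that $X$ is opposite to $S$.

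If $X^\circ\ne0$, then there is a $0$-light $Y$ with $X^\circ\not\subseteq Y^\circ$. Using Lemma \ref{lem:psi}(i), we shrink $Y$ so as to enlarge $Y^\circ$ by a complement to $X^\circ+Y^\circ$ in $S$. We then have $Y\ne0$ and $X^\circ+Y^\circ=S$. Choose $T\subseteq Y^\circ$ with $S=X^\circ\oplus T$, and put $Y'=(Y+T)\cap X^\perp$. Then $Y'\cap T=0$, and $Y'$ has codimension at most $\dim X=\dim T$ in $Y+T$. So $Y'\oplus T=Y\oplus T$. It follows that $\dim Y'=\dim Y$ and $Y'^\circ=Y^\circ$. Now $(X+Y')^\circ=X^\circ\cap Y^\circ$ has codimension $\dim X+\dim Y\ge\dim(X+Y')$ in $S$. Hence $X+Y'$ is $0$-light of dimension $\dim X+\dim Y$, contradicting the choice of $X$.
\end{proof}

\subsection{Conclusion of the argument}

\begin{proof}[Proof of Theorem \ref{thm:polar}]
We use induction on $n$. Suppose that $\Sigma$ has no pole. By Theorem \ref{thm:criterion}, some vertex $[S]$ is maximal. By Lemma \ref{lem:link}, the link $\Sigma_S$ has no pole. Now $\Delta_S$ is the join of a building of type $A$ and the flag complex of a polar space of smaller rank, either of which may be empty. So $\Sigma_S$ is completely reducible, by Lemma \ref{lem:cr}(iii), Proposition \ref{prop:typeA} and induction. Proposition \ref{prop:nonsplit} shows that we are in the split case, and Proposition \ref{prop:split} shows that $S$ has an opposite in $\Sigma$. Hence $\Sigma$ is completely reducible, by Lemma \ref{lem:cr}(ii).
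\end{proof}

\section{Simply laced buildings}
\label{sec:laced}

In this section $\Delta$ has type $A_n$, $D_n$ or $E_n$, and $\Sigma$ contains a chamber and is not completely reducible. Each apartment of $V$ carries a root system. We normalize the roots so that $\ip{\beta,\beta}=2$, and view them also as linear forms. We repeatedly use the fact that a half-apartment, together with a chamber having a panel in its wall, lies in an apartment \cite[Ch.\ 4]{AB}.

We consider only apartments $A$ which contain a chamber of $\Sigma$. Then $A\cap C$ is a convex union of chambers, so it is defined by the inequalities $\beta\ge0$ for $\beta$ in
\[
\Psi(A)=\{\beta\mid\beta\text{ is a root of }A\text{ and }\beta\ge0\text{ on }A\cap C\}.
\]
In particular, $C$ is a union of chambers, and it contains all minimal galleries between them. By Lemma \ref{lem:cr}(i), $\Psi(A)$ is non-empty. Following Ramos-Cuevas \cite{RCfix}, we put
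\[
f_A(x)=\min_{\beta\in\Psi(A)}\beta(x)\qquad(x\in A\cap C),
\]
and we look for a family of apartments on which these functions agree. The new point is Lemma \ref{lem:transport}, which does not depend on the type.

Call a panel of $\Sigma$ \emph{free} if it lies in only one chamber of $\Sigma$. Call $A$ \emph{full} if every panel in the boundary of $A\cap C$ in $A$ is free; cf.\ \cite[Prop.\ 1.3]{BL2}.

\begin{lem}
\label{lem:full}
Any two points of $C$ lie in a full apartment.
\end{lem}

\begin{proof}
Among the apartments containing both points, choose one, $A$, containing as many chambers of $\Sigma$ as possible. Suppose a boundary panel of $A\cap C$ is not free. It lies in the wall of some $\beta\in\Psi(A)$, and in a chamber of $\Sigma$ outside $A$. An apartment containing this chamber and the half-apartment $\beta\ge0$ contradicts the choice of $A$.
\end{proof}

\begin{lem}
\label{lem:roots}
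Suppose $\beta=a\alpha+\sum_ja_j\beta_j$, where $\alpha$, $\beta$ and the $\beta_j$ are roots, $\beta\ne\pm\alpha$, and $a_j\ge0$. Then $\sum_ja_j\ge1$.
\end{lem}

\begin{proof}
It suffices to find a vector $\gamma$ with $\alpha(\gamma)=0$ and $\beta(\gamma)=1$, such that $\delta(\gamma)\le1$ for all roots $\delta$. Changing the sign of $\alpha$ if necessary, we may assume that $\ip{\alpha,\beta}\in\{0,1\}$. In the first case take $\gamma=\beta/2$. In the second case $\beta-\alpha$ is a root, and we take $\gamma=\frac13\bigl(\beta+(\beta-\alpha)\bigr)$. The required bound holds because distinct roots have inner product at most $1$.
\end{proof}

\begin{lem}
\label{lem:transport}
If $x\in A\cap A'\cap C$ and $A'$ is full, then $f_A(x)\le f_{A'}(x)$.
\end{lem}

\begin{proof}
Every root in $\Psi(A')$ is a non-negative combination of roots defining facets of $A'\cap C$. The coefficients sum to at least $1$, because all roots have the same length. So $f_{A'}(x)=\beta'(x)$ for some $\beta'$ defining a facet. This facet contains a free panel $P$; let $\tau$ be the chamber of $\Sigma$ on $P$.

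Let $\sigma_0$ be a chamber of $A\cap C$ containing $x$, and take a minimal gallery $\sigma_0,\ldots,\sigma_m=\tau$. We construct apartments $A=A_0,\ldots,A_m$ such that $A_i$ contains $\sigma_0,\ldots,\sigma_i$ and $f_{A_i}(x)\le f_{A_{i+1}}(x)$.

Given $A_i$, let $\alpha$ be its root which vanishes on $\sigma_i\cap\sigma_{i+1}$ and is non-negative on $\sigma_i$. By minimality of the gallery, the half-apartment $\alpha\ge0$ contains $\sigma_0,\ldots,\sigma_i$. Let $A_{i+1}$ contain this half-apartment and $\sigma_{i+1}$. We identify $A_i$ with $A_{i+1}$ by the isomorphism fixing their intersection. Let $\beta\in\Psi(A_{i+1})$. Then $\beta\ne\pm\alpha$, since $\sigma_i$ and $\sigma_{i+1}$ lie on opposite sides of the wall of $\alpha$. Also, $\beta\ge0$ on the part of $A_i\cap C$ where $\alpha\ge0$. By Farkas' Lemma, $\beta=a\alpha+\sum_ja_j\beta_j$ with $a,a_j\ge0$ and $\beta_j\in\Psi(A_i)$. Lemma \ref{lem:roots} now gives $\beta(x)\ge f_{A_i}(x)$. Hence $f_{A_{i+1}}(x)\ge f_{A_i}(x)$.

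Let $\beta''$ be the root of $A_m$ which vanishes on $P$ and is non-negative on $\tau$. Since $P$ is free and $A_m\cap C$ is convex, $\beta''\in\Psi(A_m)$. Both $A_m$ and $A'$ contain $\tau$ and $x$, so $\beta''(x)=\beta'(x)$. Thus $f_A(x)\le f_{A_m}(x)\le\beta'(x)=f_{A'}(x)$.
\end{proof}

\begin{thm}
\label{thm:laced}
Under the hypotheses of this section, $\Sigma$ has a pole.
\end{thm}

\begin{proof}
By Lemmas \ref{lem:full} and \ref{lem:transport}, the functions $f_A$ with $A$ full fit together to give a function $f\colon C\to\RR_{\ge0}$. It is positive on the interior of each chamber. Since any two points lie in a full apartment, $f$ is concave and $\sqrt2$-Lipschitz. Now apply Lemma \ref{lem:concave}.
\end{proof}

\section{Complete reducibility and orbits}
\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose $\Sigma$ is not completely reducible. By Lemma \ref{lem:cr}(iii), we may assume that $\Delta$ is irreducible. If $\Delta$ has rank at most $2$, then the midpoint of a longest path in $\Sigma$ is a pole, by Lemma \ref{lem:cr}(iv). A thick irreducible building of larger rank has type $A_n$, $B_n$, $D_n$, $E_n$ or $F_4$. Type $A_n$ is Proposition \ref{prop:typeA}.

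A thick building of type $B_n$ is the flag complex of a polar space. A thick building of type $D_n$ is the oriflamme complex of a polar space, and the flag complex of this polar space is a subdivision of it with the same metric \cite[Ch.\ 7]{tits}. In both cases $\Sigma$ is a convex subcomplex of the flag complex, and Theorem \ref{thm:polar} applies. In type $E_n$, hypothesis (b) holds and we apply Theorem \ref{thm:laced}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:git}]
Suppose (i) holds, and let $\lambda\in Y_\Sigma$. Since $\Sigma$ contains a parabolic subgroup opposite to $P_\lambda$, there exists $u\in R_u(P_\lambda)$ such that both $u\cdot\lambda$ and $-(u\cdot\lambda)$ belong to $Y_\Sigma$. If $x$ is as in (ii), then the orbit map of $x$ under $u\cdot\lambda$ extends to the projective line, and so is constant. Hence $\lim_{a\to0}\lambda(a)\cdot x=u^{-1}\cdot x$, by \cite[Lem.\ 2.12]{GIT}. This gives (ii). For (iii), take $P_\lambda$ of maximal dimension as a simplex, put $\lambda_1=u\cdot\lambda$ and $\lambda_2=-\lambda_1$, and use \eqref{eq:super}.

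Now suppose (i) fails. By Theorem \ref{thm:main}, some cell $\sigma$ of $C$ contains a pole. As $y$ runs over the vertices of $C$, the functions $\ip{\,\cdot\,,y}$ on $\sigma$ are, up to positive scalars, finitely many rational linear forms. So $\sigma$ contains a rational pole, and hence a pole given by some $\mu\in Y_\Sigma$. If $\lambda\in Y_\Sigma$ and the simplex $P_\lambda$ has maximal dimension in $\Sigma$, then $\ip{\mu,\cdot\,}$ is non-negative and non-zero on the corresponding cell, by Lemma \ref{lem:basic}(ii). So $\ip{\mu,\lambda}>0$. Thus (iii) fails.

Under the inner product, a positive multiple of $\mu$ corresponds to a dominant character $\chi$ of $P_\mu$. In the simple $G$-module of highest weight $\chi$, choose $x\ne0$ on which $P_\mu$ acts by $\chi$. Given $\lambda\in Y_\Sigma$, there exists $u\in R_u(P_\lambda)$ such that $u\cdot\lambda$ takes values in a maximal torus of $P_\lambda\cap P_\mu$. The weight of $u\cdot\lambda$ on $x$ is a positive multiple of $\ip{\mu,\lambda}$. As $\lambda$ and $u\cdot\lambda$ define the same weight filtration, $\lim_{a\to0}\lambda(a)\cdot x$ exists, and it equals $0$ when $\ip{\mu,\lambda}>0$. Thus (ii) fails.
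\end{proof}

\section{Examples and counterexamples}
\label{sec:examples}

Our first example shows that Corollary \ref{cor:git} cannot be obtained by applying the orbit criterion for subgroups to the pointwise stabilizer of $\Sigma$.

\begin{exmp}
\label{ex:nogroup}
Let $G=\Sp_4$ in characteristic not $2$, and let $L$ be a line of its generalized quadrangle. Let $\Sigma$ be spanned by the points of $L$ and all lines through them. This is a tree of diameter $\pi$, so it is convex and not completely reducible.

Suppose $g\in G$ fixes $\Sigma$ pointwise. Then $g$ acts on $L$ by a scalar $a$. It also acts by a scalar on $p^\perp/p$ for each point $p$ of $L$, so $a=\pm1$. Now $ag$ lies in the unipotent radical of the stabilizer of $L$, which is the group of symmetric bilinear forms on $L^*$. Triviality on every $p^\perp/p$ says that the form is alternating, and hence zero. So $g$ is central.
\end{exmp}

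Next we illustrate the weights produced by Proposition \ref{prop:split}.

\begin{exmp}
Let $n=m+1$ with $m\ge2$, and let $C$ be the cone in an apartment of type $B_n$ given by $x_i+x_n\ge0$ for $1\le i\le m$. The vertex $S=\{1,\ldots,n\}$ has completely reducible link, and we are in the split case. It is not a pole, since $U=\{-1,\ldots,-m,n\}$ belongs to $\cL$ and $\ip{S,U}=1-m$. The subspace $U$ is $c$-light precisely when $c\ge1/m$. We have $S_c=S$ for $c<1/m$ and $S_c=\{n\}$ for $1/m\le c\le1$. So \eqref{eq:pole} gives the pole $e_n+\frac1m(e_1+\cdots+e_m)$.
\end{exmp}

Finally, the method of Section \ref{sec:laced} breaks down as soon as the diagram has a double bond, however one fixes the relative lengths of the roots. This is why polar spaces need a different argument, and why that method does not reach type $F_4$.

\begin{exmp}
In type $B_2$, take the roots to be $\pm x_1\pm x_2$ and $\pm tx_i$, where $t>0$. In a thick generalized quadrangle, let $\Sigma$ be spanned by a point $p$, three lines $L_1,L_2,L_3$ through $p$, and one further point on each of $L_1$ and $L_2$. Write $[p]=e_1$. One full apartment meets $C$ in $\{x_1\ge0\}$ and another meets it in $\{x_1\ge0,\ x_1+x_2\ge0\}$. The corresponding values of $f_A([p])$ are $t$ and $\min\{t,1\}$, which agree only if $t\le1$. For the dual configuration about a line $L$, the values at $[L]=e_1+e_2$ are $2$ and $\min\{t,2\}$, which agree only if $t\ge2$.
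\end{exmp}

\end{document}
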